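# A SHORT PROOF OF ISHII'S COUNTEREXAMPLE ON MAXIMAL DIVISORIAL SETS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Ishii found divisorial valuations $v, v'$ over $\mathbb{C}^2$ with $v\le v'$ on all polynomials, whose maximal divisorial sets are nevertheless not nested. We give a short, self-contained proof of her theorem. After one monomial substitution, the inequality follows from the fact that a polynomial in one variable has no more roots than its degree. The non-inclusion is detected by one cubic equation.

## 1. INTRODUCTION

The problem of Nash [7] and its embedded version [1] ask which divisorial valuations correspond to the irreducible components of certain subsets of an arc space. In [4], Ishii attached to each divisorial valuation $v$ over $X=\operatorname{Spec}A$ a maximal divisorial set $C_X(v)$, and reduced these problems to deciding when $C_X(v)\supset C_X(v')$. A necessary condition is that $v(f)\le v'(f)$ for all $f\in A$, written $v|_A\le v'|_A$. For toric valuations on a toric variety it is also sufficient [3]. The main theorem of [4], Theorem 4.3, shows that it is not sufficient in general, even on $\mathbb{C}^2$.

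In that theorem $v'$ is the toric valuation with weights $(3,4)$, and $v$ takes the values $2,3,8$ on $x,y,x^3-y^2$. The proof of the inequality in [4] extracts powers of $x^3-y^2$ from weighted homogeneous polynomials, and then excludes cancellation between different weights by a transcendence argument. The non-inclusion is read off from the irreducible components of an auxiliary scheme. A second proof follows from the work of Fernández de Bobadilla, Pe Pereira and Popescu-Pampu [2]. They show that such an inequality can be tested on approximate roots [2, §3.2], in the spirit of MacLane's key polynomials [5]. They also observe that Ishii's non-inclusion follows by comparing log discrepancies, through the codimension formula of [1].

In this paper we prove all five assertions of Ishii's theorem from the definitions. The point is that the single substitution
$$x=u^2w,\qquad y=u^3w$$
makes both valuations monomial: $v$ at the point $(u,w)=(0,1)$, and $v'$ at the point $(0,0)$. To compare them, we only have to compare the multiplicities of $1$ and $0$ as roots of a polynomial in $w$. No key polynomials, intersection numbers or discrepancies are needed.

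The example is Ishii's, and the tools are classical. The substitution is a chart of the toric resolution of the cusp, and parametrizing arcs on such a chart is the method of [1] and [4, Proposition 3.4]. Collecting terms by powers of $u$ is the weighted homogeneous decomposition used in [4]. Bounding the multiplicity of a root by the length of an edge is familiar from Newton's polygon method. Our contribution is the short argument obtained by reading both valuations on this one chart.

Section 2 fixes the definitions, and Section 3 contains the theorem and its proof. The ground field is $\mathbb{C}$ throughout.

## 2. ARCS AND MAXIMAL DIVISORIAL SETS

From now on $A=\mathbb{C}[x,y]$ and $X=\operatorname{Spec}A$.

**Definition 2.1.** An *arc* $\gamma$ of $X$ over a field $K\supset\mathbb{C}$ is a $\mathbb{C}$-algebra homomorphism $\gamma^*:A\to K[[t]]$, that is, a pair of series
$$x(t)=\sum_{i\ge0}a_it^i,\qquad y(t)=\sum_{i\ge0}b_it^i .$$
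Arcs over $K$ are the $K$-valued points of the *arc space* $X_\infty=\operatorname{Spec}\mathbb{C}[a_i,b_i\mid i\ge0]$. We use the same letter for an arc and its underlying point. If $\gamma^*$ is injective, $\gamma$ is called *fat*, and $v_\gamma(f)=\operatorname{ord}_t\gamma^*(f)$ defines a valuation of $\mathbb{C}(x,y)$.

**Definition 2.2.** For $f\in A$, the *contact loci* $\operatorname{Cont}^m(f)$ and $\operatorname{Cont}^{\ge m}(f)$ consist of the arcs $\gamma$ with $\operatorname{ord}_t\gamma^*(f)=m$ and $\operatorname{ord}_t\gamma^*(f)\ge m$, respectively. We write $\psi_m:X_\infty\to X_m$ for truncation modulo $t^{m+1}$. If $Z$ is the curve $f=0$, its *jet scheme* $Z_m\subset X_m$ is defined by $f(x(t),y(t))\equiv0 \bmod t^{m+1}$.

**Definition 2.3** ([4]). A valuation $v$ is *divisorial* over $X$ if it is a positive integer multiple of the order along a prime divisor on a normal variety, proper and birational over $X$. Its *maximal divisorial set* is the Zariski closure
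$$C_X(v)=\overline{\{\gamma\in X_\infty\mid \gamma\text{ is fat and }v_\gamma=v\}}.$$

For a non-zero polynomial $p\in\mathbb{C}[w]$, we denote by $\operatorname{ord}_c p$ the multiplicity of $c\in\mathbb{C}$ as a root of $p$.

## 3. THE EXAMPLE OVER $\mathbb{C}^2$

**3.1 (Construction).** Put $h=x^3-y^2$. Following [4], let $D$ be the subset of $\operatorname{Cont}^2(x)\cap\operatorname{Cont}^3(y)$ defined by
$$a_2^3=b_3^2,\qquad 3a_2^2a_3=2b_3b_4. \tag{3.1.1}$$
On $\operatorname{Cont}^2(x)\cap\operatorname{Cont}^3(y)$ we have
$$x(t)^3-y(t)^2=(a_2^3-b_3^2)t^6+(3a_2^2a_3-2b_3b_4)t^7+\cdots,$$
so $D$ consists of the arcs along which $x,y,h$ have orders $2$, $3$ and at least $8$.

Set $u=y/x$ and $w=x^3/y^2$, so that
$$x=u^2w,\qquad y=u^3w,\qquad h=u^6w^2(w-1). \tag{3.1.2}$$
By these formulas, the arcs in $D$ are exactly those given by
$$u(t)=u_1t+u_2t^2+\cdots\quad(u_1\ne0),\qquad w(t)=1+w_2t^2+w_3t^3+\cdots .$$
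Let $\alpha$ be the arc obtained by taking the $u_i,w_j$ to be indeterminates. It lies in $D$ and specializes to every arc of $D$. Hence $D$ is irreducible, with generic point $\alpha$ and function field $K=\mathbb{C}(u_i,w_j\mid i\ge1,\ j\ge2)$.

Write a non-zero $f\in A$ as $f=\sum_n u^np_n(w)$ with $p_n\in\mathbb{C}[w]$. Along $\alpha$, the product $u^n(w-1)^k$ has leading term $u_1^nw_2^k\,t^{n+2k}$, and distinct monomials in $u_1,w_2$ cannot cancel. Therefore $\alpha$ is fat, and $v:=v_\alpha$ is given by
$$v(f)=\min_{p_n\ne0}\,(n+2\operatorname{ord}_1p_n). \tag{3.1.3}$$
With $z=(w-1)/u^2$, this is the order along the line $u=0$ in the plane $\operatorname{Spec}\mathbb{C}[u,z]$. That plane maps birationally to $X$, and it is open in the normalized closure of the graph of this map in $X\times\mathbb{P}^2$. Thus $v$ is divisorial.

Finally, let $v'$ be the toric divisorial valuation with $v'(x)=3$ and $v'(y)=4$. That is, $v'(f)$ is the least value of $3i+4j$ over the monomials $x^iy^j$ occurring in $f$.

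**Theorem 3.2** (Ishii [4, Theorem 4.3]). *With the notation of 3.1:*

(i) *$\alpha^*(x^3-y^2)=c_8t^8+c_9t^9+\cdots$, with $c_8$ transcendental over the subfield $\mathbb{C}(a_2,a_3,b_3,b_4)$ of $K$;*

(ii) *if $Z\subset X$ is the curve $x^3-y^2=0$, then*
$$D=\operatorname{Cont}^2(x)\cap\operatorname{Cont}^3(y)\cap\psi_7^{-1}(Z_7)=\operatorname{Cont}^2(x)\cap\operatorname{Cont}^3(y)\cap\operatorname{Cont}^{\ge8}(x^3-y^2);$$

(iii) $C_X(v)=\overline D$;

(iv) $v|_A\le v'|_A$;

(v) $C_X(v)\not\supset C_X(v')$.

*Proof.* (i) By (3.1.2), $\alpha^*(h)$ begins with $u_1^6w_2\,t^8$. On the other hand, $a_2=u_1^2$, $a_3=2u_1u_2$, $b_3=u_1^3$ and $b_4=3u_1^2u_2$ all lie in $\mathbb{C}(u_1,u_2)$.

(ii) This is the description of $D$ in 3.1, since $\psi_7^{-1}(Z_7)=\operatorname{Cont}^{\ge8}(h)$ by definition.

(iii) Every arc with valuation $v$ gives $x,y,h$ the orders $2,3,8$, so it lies in $D$. One of these arcs, $\alpha$, is dense in $D$.

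(iv) The substitution (3.1.2) sends distinct monomials to distinct monomials:
$$x^iy^j=u^{2i+3j}w^{i+j}.$$
The right-hand side has total degree $3i+4j$, whence
$$v'(f)=\min_{p_n\ne0}\,(n+\operatorname{ord}_0p_n). \tag{3.2.1}$$
If $2i+3j=n$, then $n/3\le i+j\le n/2$. So every non-zero $p_n$ satisfies $\operatorname{ord}_0p_n\ge n/3$ and $\deg p_n\le n/2$. Counting its roots, we get
$$2\operatorname{ord}_1p_n\ \le\ 2(\deg p_n-\operatorname{ord}_0p_n)\ \le\ 2\Big(\frac n2-\frac n3\Big)\ =\ \frac n3\ \le\ \operatorname{ord}_0p_n .$$
Comparing (3.1.3) and (3.2.1) term by term gives $v(f)\le v'(f)$.

(v) Square the second equation of (3.1.1) and cancel $a_2^3=b_3^2$, which is non-zero on $D$. This shows that
$$F=9a_2a_3^2-4b_4^2$$
vanishes on $D$, and hence on $\overline D=C_X(v)$. Let $\beta$ be the arc $(rt^3,st^4)$, where $r,s$ are indeterminates. Then $v_\beta=v'$, so $\beta\in C_X(v')$. But $F(\beta)=-4s^2\ne0$, so $\beta\notin C_X(v)$. $\square$

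**3.3.** The opposite inclusion fails as well, because $a_2$ vanishes on $C_X(v')$ but not at $\alpha$. The relation $F=0$ is the classical differential equation $4(dy)^2=9x(dx)^2$ of the cusp, evaluated on the tangent vector $(a_3,b_4)$ at the point $(a_2,b_3)$; see [6] for relations of this kind.

**3.4.** The same proof applies to the toric valuation $v'_m$ with weights $(m,4)$, for every $m\ge3$. Indeed $v|_A\le v'|_A\le v'_m|_A$, and $F$ takes the value $-4s^2$ at the arc $(rt^m,st^4)$. Hence $C_X(v)\not\supset C_X(v'_m)$. The two sets have codimensions $7$ and $m+4$, so for $m\ge4$ comparing codimensions no longer excludes the inclusion. Another example with this feature is given in [2].
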